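\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\beer}{b}
\DeclareMathOperator{\conv}{c}
\DeclareMathOperator{\hol}{h}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Pl}{Pl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\title{A linear bound on the index of convexity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

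\begin{abstract}
For a set $S\subseteq\R^d$ of measure $1$, let $\beer_k(S)$ be the probability that $k+1$ random points of $S$ span a simplex contained in $S$, and let $\conv(S)$ be the supremum of the measures of convex subsets of $S$. Balko, Jelínek, Valtr, and Walczak proved that $\beer_1(S)=O(\conv(S))$ for planar sets with simply connected components.

We extend this theorem to all dimensions, in a form that needs no topological assumption. For every $d\geq2$, every set $S\subseteq\R^d$ of measure $1$ with $\beer_{d-1}(S)$ defined contains the boundary of a convex polytope of measure $\Omega_d(\beer_{d-1}(S))$. The polytope is a simplex if $d\geq3$ and has at most four sides if $d=2$, and the order of this bound is optimal. It follows that $\beer_{d-1}(S)=O_d(\conv(S))$ for sets with contractible components, as conjectured by Balko et al.

In the plane, quadrilaterals are necessary. The largest triangle whose boundary is guaranteed to lie in a set with $\beer_1(S)=\beta$ has area $\Theta(\beta/\log(2/\beta))$.
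\end{abstract}

\maketitle

\section{Introduction}

We write $\lambda$ for the Lebesgue measure, whose dimension will be clear from the context. Let $S\subseteq\R^d$ have finite positive measure. For $0\leq k\leq d$, let $\Simp_k(S)$ consist of the tuples in $S^{k+1}$ whose convex hull lies in $S$. The \emph{$k$-index of convexity} of $S$ is
\[
\beer_k(S):=\frac{\lambda(\Simp_k(S))}{\lambda(S)^{k+1}}.
\]
It is \emph{defined} when $\Simp_k(S)$ is measurable. Thus $\beer_0(S)=1$, and $\beer(S):=\beer_1(S)$ is the \emph{Beer index}, the probability that two random points of $S$ see each other. The \emph{convexity ratio} $\conv(S)$ is the supremum of $\lambda(P)/\lambda(S)$ over convex sets $P\subseteq S$.

Deleting a countable dense set from $S$ makes $\conv(S)$ zero and does not change $\beer_k(S)$ for $k<d$. For general sets, one therefore looks for boundaries of convex sets. A convex polytope $P$ is \emph{hollow in $S$} if $\partial P\subseteq S$; nothing is required of its interior. We call a polytope in $\R^d$ \emph{basic} if it is a $d$-dimensional simplex, or if $d=2$ and it is a convex quadrilateral. Let $\hol(S)\in[0,\infty]$ be the supremum of $\lambda(P)/\lambda(S)$ over basic polytopes $P$ hollow in $S$, with $\sup\emptyset=0$. For $d=2$, let $\hol_\triangle(S)$ be the same supremum over triangles only.

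\subsection{Previous results}

The index $\beer(S)$ goes back to Beer \cite{Beer}. Cabello et al.\ \cite{CCKSV} proved that $\beer(S)=O(\conv(S)\log(2/\conv(S)))$ for simple polygons, and that the logarithm can be dropped for weakly star-shaped ones. Balko, Jelínek, Valtr, and Walczak removed it in general. The term p-component is explained in Section~\ref{ssec:notation}.

\begin{theorem}[{\cite[Theorem 1.3]{BJVW}}]\label{thm:old}
If every p-component of $S\subseteq\R^2$ is simply connected and $\beer(S)$ is defined, then $\beer(S)\leq180\conv(S)$.
\end{theorem}

Their proof cuts $S$ along segments into a tree of pieces, and so it depends on both planarity and simple connectivity. They also proved that $\beer_d(S)=O_d(\conv(S))$ for $S\subseteq\R^d$, and they proposed several extensions of Theorem~\ref{thm:old}. Two of them concern us here.

First, they conjectured that $\beer_{d-1}(S)=O_d(\conv(S))$ whenever the p-components of $S\subseteq\R^d$ are contractible \cite[Conjecture 4.7]{BJVW}, and remarked that this holds for star-shaped sets.

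Second, they conjectured that an arbitrary planar set with large Beer index contains the boundary of a large convex set, and even of a large triangle. More generally, a large value of $\beer_k(S)$ should force the $k$-skeleton of a large simplex \cite[Conjectures 4.4--4.6]{BJVW}. For convex sets in the plane, they raised the possibility of a linear dependence. Das et al.\ \cite{Das} recently proved the conjecture on triangles: $\hol_\triangle(S)$ is bounded from below by a positive function of $\beer(S)$. We take the word ``hollow'' from their paper.

\subsection{Terminology and notation}\label{ssec:notation}

Two points of $S$ are in the same \emph{p-component} if a polygonal line in $S$ joins them. The coordinates of $z\in\R^2$ are $x(z)$ and $y(z)$. If $x(z)\neq0$, then $s(z):=y(z)/x(z)$ is the \emph{slope} of $z$. The standard basis vectors are $e_1,e_2,\dotsc$. From now on, constants hidden in $O(\cdot)$ depend only on $d$.

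\subsection{Results}

Our main result is a linear bound that holds in every dimension and with no topological assumption.

\begin{theorem}\label{thm:main}
For every $d\geq2$, there is a constant $\alpha=\alpha(d)>0$ such that
\[
\beer_{d-1}(S)\leq\alpha\hol(S)
\]
whenever $S\subseteq\R^d$ and $\beer_{d-1}(S)$ is defined. If, in addition, $\beer_{d-2}(S)$ is defined and $\hol(S)$ is finite, then $\beer_{d-1}(S)\leq\alpha\hol(S)\beer_{d-2}(S)$.
\end{theorem}

For $d=2$, this is the linear form of \cite[Conjecture 4.4]{BJVW}. For $d\geq3$, it gives a linear dependence in the case $k=d-1$ of \cite[Conjecture 4.6]{BJVW}. It also settles the conjecture on contractible sets.

\begin{corollary}\label{cor:contractible}
Let $d\geq2$, and let $S\subseteq\R^d$ be a set with $\beer_{d-1}(S)$ defined. Suppose that every p-component of $S$ is contractible or, more generally, has trivial homotopy group $\pi_{d-1}$. Then $\beer_{d-1}(S)\leq\alpha\conv(S)$. If $\beer_{d-2}(S)$ is defined, then also $\beer_{d-1}(S)\leq\alpha\conv(S)\beer_{d-2}(S)$.
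\end{corollary}

\begin{proof}
Let $P$ be a basic polytope hollow in $S$. Its boundary lies in a single p-component $C$. If some interior point of $P$ were missing from $C$, the radial projection from that point would retract $C$ onto the $(d-1)$-sphere $\partial P$. This is impossible, as $\pi_{d-1}(C)$ is trivial. Hence $P\subseteq S$, and $\hol(S)\leq\conv(S)$.
\end{proof}

The case $d=2$ of the corollary is Theorem~\ref{thm:old}, except that our constant is not explicit. A union of $n$ disjoint congruent closed balls has $\beer_k(S)=n^{-k}$ and $\conv(S)=1/n$, so the bounds involving $\beer_{d-2}(S)$ are tight up to the constant. The first bound of Theorem~\ref{thm:main} is tight as well.

\begin{theorem}\label{thm:sharp}
For every $d\geq2$, there is $\gamma=\gamma(d)>0$ such that for every $\eps\in(0,1)$, some open set $S\subseteq\R^d$ satisfies $\hol(S)\leq\eps$ and $\beer_{d-1}(S)\geq\gamma\eps$.
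\end{theorem}

Finally, the plane really is exceptional: with triangles only, the bound loses exactly a logarithmic factor.

\begin{theorem}\label{thm:triangles}
There are constants $\alpha,\gamma>0$ such that the following holds for every $\eps\in(0,1)$.
\begin{enumerate}
\item If $S\subseteq\R^2$ has $\beer(S)$ defined and $\hol_\triangle(S)\leq\eps$, then $\beer(S)\leq\alpha\eps\log_2(2/\eps)$.
\item Some open set $S\subseteq\R^2$ satisfies $\hol_\triangle(S)\leq\eps$ and $\beer(S)\geq\gamma\eps\log_2(2/\eps)$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorems \ref{thm:sharp} and \ref{thm:triangles} in Section~\ref{sec:tight}. Section~\ref{sec:open} contains remarks and open problems.

\section{Bounding the $(d-1)$-index of convexity}\label{sec:main}

We first outline the proof of Theorem~\ref{thm:main} in the plane. Consider a segment in $S$ with midpoint $F$. We view the shorter segments through $F$ as \emph{walls} standing on it, and let $H$ be the height of the tallest one. A constant fraction of all segments have another wall of height at least $H$ at a fixed relative distance from $F$ (Lemma~\ref{lem:walled}). A second long segment running at a moderate distance from such a \emph{walled} segment would close a large hollow polygon. So every other long segment is either very close to it or far from it (Lemma~\ref{lem:gap}).

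Now select, at each point, the longest walled segment centered there. The gap just described prevents the selected segments from crossing any given segment steeply at more than a small fraction of its points. Consequently, many walled segments are not steep with respect to the one selected at their midpoint, and these are easy to count.

In higher dimensions, points are replaced by flat pieces of codimension two, and segments by flat pieces of codimension one. Put $m:=d-2$, write $\R^d=\R^m\times\R^2$, and let $Q:=[-1,1]^m$. For $m=0$, the set $Q=\R^0$ is a single point. Let $\cA$ be the space of affine functions $u\colon\R^m\to\R$ with the norm $\|u\|:=\max_Q|u|$.

A \emph{ridge} is an affine map $F\colon\R^m\to\R^2$. We measure sets of affine maps on $\R^m$ by using their values at $0,e_1,\dotsc,e_m$ as coordinates. For $u\in\cA$ and $z\in\R^2$, the ridge $a\mapsto F(a)+u(a)z$ is denoted by $F+uz$. The \emph{plank} given by $F$ and $z$ is
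\[
\Pl(F,z):=\{(a,F(a)+tz)\colon a\in Q,\ |t|\leq1\}.
\]
Note that
\begin{equation}\label{eq:shift}
\Pl(F+uz,z)\subseteq\Pl(F,2z)\qquad\text{if }\|u\|\leq1.
\end{equation}
For a compact set $S\subseteq\R^d$, we define the bounded Borel sets
\[
\cE(S):=\{F\colon\Pl(F,0)\subseteq S\},\qquad
\cP(S):=\{(F,z)\colon x(z)>0,\ \Pl(F,z)\subseteq S\}.
\]
The main work goes into the following estimate.

\begin{lemma}\label{lem:planks}
Let $S\subseteq\R^d$ be compact, let $M>0$, and suppose that every basic polytope hollow in $S$ has measure at most $M$. Then $\lambda(\cP(S))=O(M\lambda(\cE(S)))$.
\end{lemma}

All our hollow polytopes come from the next lemma, whose proof is postponed to Section~\ref{ssec:closing}. Let $D:=Q\times[-\frac12,\frac12]$.

\begin{lemma}\label{lem:closing}
For every $d\geq2$, there are a constant $\kappa\in(0,\frac12]$ and a non-empty finite set $\cU\subseteq\cA$ of functions of norm at most $\frac18$ with the following property. Let $u_0\in\cU$, and let $\theta_u\in[-\kappa,\kappa]$ for $u\in\cU$. Let $g$ be an affine function on $\R^m\times\R$ with $\max_{Q\times[-1,1]}|g|=1$, and assume that $g(0,0)=0$ if $d\geq3$. Then a basic polytope of measure at least $\kappa$ is hollow in the union of the following sets:
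\begin{itemize}
\item the \emph{floor} $D\times\{0\}$,
\item the \emph{roof} $\{(a,t,g(a,t))\colon(a,t)\in D\}$,
\item the \emph{walls} $\{(a,u(a)-u_0(a)+\theta_ur,r)\colon a\in Q,\ |r|\leq2\}$ for $u\in\cU$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:planks}}

Fix $S$ and $M$ as in the lemma, and write $\cE:=\cE(S)$ and $\cP:=\cP(S)$. For $F\in\cE$ and $z\in\R^2$ with $x(z)>0$, let
\[
H(F,z):=\max\bigl\{|y(w)-s(z)x(w)|\colon w\in\R^2,\ \Pl(F,w)\subseteq S,\ |x(w)|\leq x(z)\bigr\}.
\]
Since $S$ is compact, the maximum exists and $H$ is upper semicontinuous. We call a pair $(F,z)\in\cP$ \emph{walled} if there is $u_0\in\cU$ such that
\[
H(F+(u-u_0)z,z)\geq H(F,z)\qquad\text{for all }u\in\cU.
\]
The ridges on the left belong to $\cE$, because $\|u-u_0\|\leq1$. The walled pairs form a Borel set $\cW$.

\begin{lemma}\label{lem:walled}
We have $\lambda(\cW)\geq\lambda(\cP)/(4|\cU|)$.
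\end{lemma}

\begin{proof}
The pairs $(F,z)$ with $(F,2z)\in\cP$ form a set of measure $\lambda(\cP)/4$. For such a pair, \eqref{eq:shift} gives $(F+uz,z)\in\cP$ for every $u\in\cU$. If $u_0\in\cU$ minimizes $H(F+u_0z,z)$, then $(F+u_0z,z)$ is walled. It remains to note that each of the $|\cU|$ maps $(F,z)\mapsto(F+u_0z,z)$ preserves measure.
\end{proof}

Define $\phi\in\cA$ by $\phi:=1$ if $d=2$, and let $\phi(a)$ be the first coordinate of $a$ if $d\geq3$. In both cases, $\|\phi\|=1$.

\begin{lemma}\label{lem:gap}
Let $(F,z)\in\cW$ and $(F+\phi v,z')\in\cP$, where $v\in\R^2$ and $2|x(v)|\leq x(z)\leq x(z')$. Put
\[
\rho:=|s(z')-s(z)|\,x(z)+|y(v)-s(z')x(v)|.
\]
If $\rho\leq\kappa H(F,z)$, then $\rho\leq M/(\kappa x(z))$.
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. Put $L:=x(z)$ and
\[
g(a,t):=\frac{(s(z')-s(z))Lt+(y(v)-s(z')x(v))\phi(a)}{\rho}.
\]
This function satisfies the assumptions of Lemma~\ref{lem:closing}. Let $u_0$ witness that $(F,z)$ is walled. The affine map
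\[
\Phi(a,t,r):=\bigl(a,F(a)+tz+(0,\rho r)\bigr)
\]
multiplies measures by $L\rho$. We show that it sends the floor, the roof, and suitable walls into $S$. Lemma~\ref{lem:closing} then gives $\kappa L\rho\leq M$, as required.

The image of the floor lies in $\Pl(F,z)$. For $(a,t)\in D$, we have
\[
\Phi(a,t,g(a,t))=\Bigl(a,\ F(a)+\phi(a)v+\frac{Lt-\phi(a)x(v)}{x(z')}\,z'\Bigr)
\]
and $|Lt-\phi(a)x(v)|\leq L\leq x(z')$. So the image of the roof lies in $\Pl(F+\phi v,z')$.

Let $u\in\cU$. As $H(F+(u-u_0)z,z)\geq H(F,z)\geq\rho/\kappa$, there is a vector $w=t_uz+(0,\rho r_u)$ with $|t_u|\leq1$ and $|r_u|\geq1/\kappa\geq2$ such that $\Pl(F+(u-u_0)z,w)\subseteq S$. This plank contains the image of the wall with $\theta_u:=t_u/r_u\in[-\kappa,\kappa]$.
\end{proof}

We use Vitali's covering lemma in the following form \cite[Section 1.5]{EG}. Every family of non-degenerate closed intervals of bounded length has a countable disjoint subfamily such that each interval of the family meets an interval of the subfamily of at least half its length.

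\begin{proof}[Proof of Lemma \ref{lem:planks}]
By Lemma~\ref{lem:walled}, there is a compact set $\cW_0\subseteq\cW$ with $\lambda(\cW_0)\geq\lambda(\cP)/(8|\cU|)$. For each ridge $F$ that occurs in $\cW_0$, let $z_F$ be the lexicographically largest vector with $(F,z_F)\in\cW_0$. By compactness, $z_F$ exists and is a Borel function of $F$. Put
\[
L_F:=x(z_F),\qquad s_F:=s(z_F),\qquad H_F:=H(F,z_F).
\]
For $(F,w)\in\cW_0$, put $\ell:=x(w)$, $\sigma:=s_F-s(w)$, and $N:=\min\{H_F,|\sigma|L_F\}$. The choice of $z_F$ gives $\ell\leq L_F$, and then the definition of $H$ gives $|\sigma|\ell\leq H_F$. Thus
\begin{equation}\label{eq:basic}
\ell\leq L_F\qquad\text{and}\qquad|\sigma|\ell\leq N\leq H_F.
\end{equation}
Let $K=K(d)$ be a large constant to be chosen at the end. We call $(F,w)\in\cW_0$ \emph{steep} if
\begin{equation}\label{eq:steep}
N|\sigma|\ell^3>K^2M^2.
\end{equation}
The steep pairs form a Borel set $\cT\subseteq\cW_0$.

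\begin{claim}\label{cl:flat}
We have $\lambda(\cW_0\setminus\cT)\leq8KM\lambda(\cE)$.
\end{claim}

Fix $F$, and describe $w$ by the area-preserving coordinates $\ell$ and $\xi:=\sigma\ell=s_Fx(w)-y(w)$. If $(F,w)\in\cW_0\setminus\cT$, then $(\ell,\xi)$ lies in one of the regions
\[
\{\ell>0,\ |\xi|\leq H_F,\ H_F|\xi|\ell^2\leq K^2M^2\},\qquad
\{0<\ell\leq L_F,\ L_F\xi^2\ell\leq K^2M^2\}.
\]
The first region is null if $H_F=0$. Apart from this case, the two areas are
\[
2\int_0^\infty\min\Bigl\{H_F,\frac{K^2M^2}{H_F\ell^2}\Bigr\}\,d\ell=4KM
\qquad\text{and}\qquad
2\int_0^{L_F}\frac{KM}{\sqrt{L_F\ell}}\,d\ell=4KM.
\]
Since $F\in\cE$, Claim~\ref{cl:flat} follows from Fubini's theorem.

\begin{claim}\label{cl:steep}
Let $\tau:=\kappa/8$. For every ridge $F$ and every $w\in\R^2$ with $x(w)>0$, the set
\[
T(F,w):=\{t\in[-\tau,\tau]\colon(F+t\phi w,w)\in\cT\}
\]
has measure at most $192/(\kappa^2K)$.
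\end{claim}

Put $\ell:=x(w)$ and $F_t:=F+t\phi w$. For $t\in T(F,w)$, let $z_t$, $L_t$, $H_t$, $\sigma_t$, and $N_t$ be the quantities associated above with the pair $(F_t,w)$. By \eqref{eq:steep}, we have $\sigma_t\neq0$. We split $T(F,w)$ according to the sign and the size of $\sigma_t$. Fix a sign and an integer $j$, and put
\[
\omega:=2^jKM/\ell^2,\qquad\eta:=2^{|j|-1}KM/\ell.
\]
Let $T'$ consist of those $t\in T(F,w)$ for which $\sigma_t$ has the given sign and $\omega\leq|\sigma_t|<2\omega$. For $t\in T'$, \eqref{eq:basic} gives $N_t\geq2^jKM/\ell$, and \eqref{eq:steep} gives $N_t\geq2^{-j-1}KM/\ell$. Hence $N_t\geq\eta$, that is,
\begin{equation}\label{eq:eta}
H_t\geq\eta\qquad\text{and}\qquad|\sigma_t|L_t\geq\eta.
\end{equation}
Let $J_t$ be the closed interval with center $\sigma_t$ and length $r_t:=\kappa\eta/(2L_t)$. By \eqref{eq:eta}, we have $r_t\leq\omega$. So all the intervals $J_t$ with $t\in T'$ lie in one interval of length $2\omega$.

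We show that for $t,t'\in T'$,
\begin{equation}\label{eq:close}
J_t\cap J_{t'}\neq\emptyset\quad\Longrightarrow\quad|t-t'|\leq A\max\{r_t,r_{t'}\},\qquad\text{where }A:=\frac{2M}{\kappa^2\eta\omega\ell}.
\end{equation}
By symmetry, assume that $L_t\leq L_{t'}$. Then $r_{t'}\leq r_t$, and so $|\sigma_t-\sigma_{t'}|\leq r_t$. We apply Lemma~\ref{lem:gap} to $(F_t,z_t)$ and $(F_{t'},z_{t'})$ with $v:=(t'-t)w$. This is allowed, since $2|x(v)|\leq4\tau\ell\leq L_t$. By \eqref{eq:basic} and \eqref{eq:eta},
\[
\rho=|\sigma_{t'}-\sigma_t|L_t+|t'-t|\,|\sigma_{t'}|\ell
\leq\frac{\kappa\eta}{2}+4\tau|\sigma_t|\ell\leq\kappa H_t.
\]
The lemma yields $|t'-t|\omega\ell\leq\rho\leq M/(\kappa L_t)=2Mr_t/(\kappa^2\eta)$, which proves \eqref{eq:close}.

Let $(J_{t_i})_i$ be the disjoint subfamily of $(J_t)_{t\in T'}$ given by Vitali's lemma. Then $\sum_ir_{t_i}\leq2\omega$. By \eqref{eq:close}, every $t\in T'$ satisfies $|t-t_i|\leq2Ar_{t_i}$ for some $i$. Therefore
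\[
\lambda(T')\leq8A\omega=\frac{32\cdot2^{-|j|}}{\kappa^2K}.
\]
Summing over both signs and all $j\in\Z$ proves Claim~\ref{cl:steep}.

\medskip
For each $t$, the map $(F,w)\mapsto(F+t\phi w,w)$ preserves measure. Moreover, if $T(F,w)\neq\emptyset$, then $(F,w/2)\in\cP$ by \eqref{eq:shift}, and such pairs $(F,w)$ form a set of measure $4\lambda(\cP)$. Fubini's theorem and Claim~\ref{cl:steep} give
\[
2\tau\lambda(\cT)=\int\lambda(T(F,w))\,dF\,dw\leq\frac{768}{\kappa^2K}\lambda(\cP).
\]
Thus we can choose $K$, depending only on $\kappa$ and $|\cU|$, so that $\lambda(\cT)\leq\lambda(\cP)/(16|\cU|)$. By Claim~\ref{cl:flat},
\[
\frac{\lambda(\cP)}{8|\cU|}\leq\lambda(\cW_0)\leq\frac{\lambda(\cP)}{16|\cU|}+8KM\lambda(\cE).
\]
As $\lambda(\cP)$ is finite, we conclude that $\lambda(\cP)\leq128|\cU|KM\lambda(\cE)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:reduction}

It suffices to prove that for a compact set $S$ and a number $M$ as in Lemma~\ref{lem:planks},
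\begin{equation}\label{eq:compact}
\lambda(\Simp_{d-1}(S))=O\bigl(M\lambda(\Simp_{d-2}(S))\bigr).
\end{equation}
Indeed, let $S$ be any set with $\beer_{d-1}(S)$ defined and $\hol(S)$ finite, and let $M>\hol(S)\lambda(S)$. For a compact set $X\subseteq\Simp_{d-1}(S)$, the union $S'$ of the convex hulls of the tuples in $X$ is a compact subset of $S$, and $X\subseteq\Simp_{d-1}(S')$. So \eqref{eq:compact} gives $\lambda(X)=O(M\lambda(\Simp_{d-2}(S')))$. The last measure is at most $\lambda(S)^{d-1}$, and at most $\beer_{d-2}(S)\lambda(S)^{d-1}$ when this is defined. Both assertions of the theorem follow by taking the supremum over $X$ and the infimum over $M$.

For $d=2$, we have $\lambda(\Simp_1(S))=8\lambda(\cP(S))$ and $\cE(S)=S$, so \eqref{eq:compact} is Lemma~\ref{lem:planks}.

Let $d\geq3$. Fix a simplex in $\R^m$ with vertices $v_0,\dotsc,v_m$ that contains $Q$ in its interior. Let $\beta_0,\dotsc,\beta_m$ be its barycentric coordinates, and fix $\delta>0$ such that $\beta_i\geq2\delta$ on $Q$ for all $i$.

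Consider a tuple $(A_0,\dotsc,A_{m+1})\in\Simp_{d-1}(S)$, and let $a_i$ be the projection of $A_i$ to $\R^m$. By symmetry, at the cost of a factor $d$ and a null set, we may count only the tuples in which $a_0,\dotsc,a_m$ span a simplex of positive measure that is largest among those spanned by $m+1$ of the points $a_i$. Such a tuple has a unique representation
\[
A_i=(\psi(v_i),F(v_i))\quad(0\leq i\leq m),\qquad A_{m+1}=(\psi(p),F(p)+z),
\]
where $\psi$ is an affine bijection of $\R^m$, $F$ is a ridge, $p\in\R^m$, and $z\in\R^2$. In these coordinates, the measure on tuples is a constant multiple of $|\det\psi|\,d\psi\,dF\,dp\,dz$. By maximality and Cramer's rule, $|\beta_i(p)|\leq1$ for all $i$. In particular, $p$ lies in a fixed bounded set.

Let $S_\psi:=\{(a,q)\in\R^m\times\R^2\colon(\psi(a),q)\in S\}$. For $a\in Q$ and $0\leq t\leq2\delta$, the point
\[
(\psi(a),F(a)+tz)=tA_{m+1}+\sum_{i=0}^m\bigl(\beta_i(a)-t\beta_i(p)\bigr)A_i
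\]
is a convex combination of $A_0,\dotsc,A_{m+1}$. Hence $\Pl(F+\delta z,\delta z)\subseteq S_\psi$. For fixed $\psi$ and $p$, the possible pairs $(F,z)$ thus form a set of measure at most $2\delta^{-2}\lambda(\cP(S_\psi))$. Lemma~\ref{lem:planks} applies to $S_\psi$ with $M/|\det\psi|$ in place of $M$. The determinants cancel, and we obtain
\[
\lambda(\Simp_{d-1}(S))=O\Bigl(M\int\lambda(\cE(S_\psi))\,d\psi\Bigr).
\]
The coordinates of $(\psi,F)$ are the $d-1$ points $(\psi(e),F(e))$ with $e\in\{0,e_1,\dotsc,e_m\}$. If $F\in\cE(S_\psi)$, then these points form a tuple in $\Simp_{d-2}(S)$. So the integral is at most $\lambda(\Simp_{d-2}(S))$, which proves \eqref{eq:compact}.\qed

\subsection{Proof of Lemma \ref{lem:closing}}\label{ssec:closing}

Let $\Omega$ be the interior of $D\times[-2,2]$. Inside $\Omega$, the floor, the roof, and the walls coincide with the hyperplanes that they span. We construct $\cU$ so that the following holds.
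\begin{itemize}
\item[$(*)$] If all $\theta_u$ are zero, then for every admissible $u_0$ and $g$, some of these hyperplanes are the facet hyperplanes of a basic polytope contained in $\Omega$.
\end{itemize}
This is enough. Under a small perturbation of its facet hyperplanes, a basic polytope remains basic and its vertices move continuously. So each admissible pair $(u_0,g)$ has a neighborhood on which the conclusion of the lemma holds with some $\kappa>0$. The admissible pairs form a compact set, and hence one value of $\kappa$ works for all of them.

For $d=2$, take $\cU:=\{0,\frac18\}$. If $g$ has no zero in the closed interval between the two walls, then the floor, the roof, and the walls bound a trapezoid. Otherwise, the floor, the roof, and a wall avoiding the zero of $g$ bound a triangle. This proves $(*)$.

Let $d\geq3$, and consider the points $o_0:=(0,0)$ and $o_1:=(0,1)$ of $\R^m\times\R$. We first show that every hyperplane $\Pi$ in $\R^m\times\R$ bounds a simplex together with the graphs of $m+1$ functions $u\in\cA$ with $u(0)\in\{0,1\}$. Choose a point $q$ outside $\Pi$ and outside the line $o_0o_1$ such that for $i=0,1$, the line $qo_i$ meets $\Pi$ at a point $p_i$. Then $p_0\neq p_1$. Take an $m$-simplex in $\Pi$ that has $p_1$ as a vertex and $p_0$ as the centroid of the opposite facet, and form its convex hull with $q$. Every facet hyperplane of the resulting simplex, other than $\Pi$, contains $q$ and exactly one of $p_0,p_1$. It therefore contains exactly one of $o_0,o_1$, so it is a graph of the required kind.

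The same graphs bound a nearby simplex with every hyperplane close to $\Pi$. The hyperplanes through $o_0$ or $o_1$ form a compact set. Hence there are $R>0$ and a finite set $\cU'$ of functions with $u(0)\in\{0,1\}$ such that each of these hyperplanes bounds a simplex in $[-R,R]^{m+1}$ together with the graphs of $m+1$ members of $\cU'$.

Apply the map $(a,t)\mapsto(a/(2R),\eps t)$, and let $\cU$ consist of the transformed functions $a\mapsto\eps u(2Ra)$ for $u\in\cU'$. For small $\eps>0$, these have norm at most $\frac18$, and the simplices lie in $[-\frac12,\frac12]^m\times[-\frac18,\frac18]$. Given $u_0\in\cU$, apply also the shear $(a,t)\mapsto(a,t-u_0(a))$. It moves the image of $o_0$ or of $o_1$ to the origin, and it keeps the simplices in the interior of $D$.

The hyperplane $\{g=0\}$ passes through the origin. It thus bounds a simplex $\Delta$ in the interior of $D$ together with the graphs of $m+1$ functions $u-u_0$, where $u\in\cU$. Let $q$ be the vertex of $\Delta$ with $g(q)\neq0$. The convex hull of $\Delta\times\{0\}$ and $(q,g(q))$ is a $d$-simplex in $\Omega$. One of its facets lies in the floor, one in the roof, and the others in the walls. This proves $(*)$.\qed

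\section{Tightness of the bounds}\label{sec:tight}

Our examples use obstacles that block all hyperplanes with some normals and very few hyperplanes with others. They come from the classical iterated Venetian blind construction; see Falconer \cite{Fal} and Chang, McDonald, and Taylor \cite{CMT}. We include a proof of the version that we need.

\begin{lemma}\label{lem:blinds}
Let $v,w\in\R^d$ be linearly independent, let $Z_0$ be a non-empty finite union of closed segments parallel to $v$, and let $\zeta>0$. There is a finite union $Z$ of closed segments, lying within distance $\zeta$ of $Z_0$, such that every unit vector $\nu$ satisfies the following.
\begin{enumerate}
\item If $\langle\nu,v\rangle\langle\nu,w\rangle\geq0$, then for every $p\in Z_0$ there is $p'\in Z$ with $|p-p'|\leq\zeta$ and $\langle\nu,p'\rangle=\langle\nu,p\rangle$.
\item If $\nu$ is orthogonal to $v+\theta w$ for some $\theta\in[0,1]$, then $\lambda(\{\langle\nu,p\rangle\colon p\in Z\})\leq\zeta$.
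\end{enumerate}
\end{lemma}

\begin{proof}
Write the segments of $Z_0$ as $p+[0,l]v$, and let $\Lambda$ be the sum of the numbers $l$. Choose a positive integer $N\geq2\Lambda|w|/\zeta$, and put $v_i:=v+(i/N)w$. Suppose that $Z_i$ is a union of $k_i$ segments $p+[0,l]v_i$ whose numbers $l$ sum to $\Lambda$. To obtain $Z_{i+1}$, cut them into pieces and replace each piece $p+[0,l]v_i$ by $p+[0,l]v_{i+1}$. Make the pieces so short that the union of a piece and its replacement has diameter at most $\zeta/(4Nk_i)$. The numbers $k_i$ do not decrease, so $Z:=Z_N$ lies within distance $\zeta/(4k_i)$ of $Z_i$ for every $i$.

In case (1), the image of each piece under $\langle\nu,\cdot\rangle$ is contained in the image of its replacement. We find $p'$ by following $p$ through the $N$ steps.

In case (2), choose $i$ with $|\theta-i/N|\leq1/N$. Then $|\langle\nu,v_i\rangle|\leq|w|/N$, so the image of $Z_i$ is a union of $k_i$ intervals of total length at most $\zeta/2$. Extending each of them by $\zeta/(4k_i)$ at both ends covers the image of $Z$.
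\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Put $\delta:=\eps/(2d(d+2))$, and let $\pi\colon\R^d\to\R^{d-1}$ forget the last coordinate. Fix $r>0$ such that every convex subset of $[0,1]^{d-1}$ of measure at least $\delta$ contains a ball of radius $2r$. Let $Y$ be a finite set meeting every ball of radius $r$ in $[0,1]^{d-1}$. Apply Lemma~\ref{lem:blinds} with
\[
Z_0:=Y\times[0,1],\qquad v:=e_d,\qquad w:=e_d+\delta e_1,
\]
and a small $\zeta<r$. The set $S:=(0,1)^d\setminus Z$ is open and has measure $1$. In particular, $\Simp_{d-1}(S)$ is open and $\beer_{d-1}(S)$ is defined.

Let $G$ be a facet of a polytope hollow in $S$, with unit normal $\nu$, and suppose that $\lambda(\pi(G))\geq2d\delta$. The $(d-1)$-dimensional measure of $G$ is at most the surface area $2d$ of the cube. Hence $|\nu_d|\geq\delta$, and so $\langle\nu,v\rangle\langle\nu,w\rangle\geq0$. There is a point $p\in G\cap Z_0$ such that $\pi(G)$ contains the ball of radius $r$ around $\pi(p)$. The point $p'\in Z$ from Lemma~\ref{lem:blinds}(1) then lies in $G$, a contradiction. A basic polytope $P$ has at most $d+2$ facets. If it is hollow in $S$, we get $\lambda(P)\leq\lambda(\pi(P))\leq2d(d+2)\delta=\eps$.

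Now choose $d$ random points in the cube, and write their affine hull as $\{p\colon\langle\nu,p\rangle=o\}$, where the unit vector $\nu$ has a random sign. The assumption of Lemma~\ref{lem:blinds}(2) holds when $-\nu_d/\nu_1\in[0,\delta/2]$. Conditioned on all the points lying in the inscribed ball, $\nu$ is uniform on the sphere. So this event has probability at least $c\delta$ for some $c=c(d)>0$.

By the lemma, the pairs $(\nu,o)$ in this event whose hyperplane meets $Z$ form a set of measure $O(\zeta)$. The distribution of $(\nu,o)$ does not depend on $Z$, and it is absolutely continuous by the Blaschke--Petkantschin formula \cite[Section 7.2]{SW}. For small $\zeta$, these pairs therefore have probability at most $c\delta/2$. It follows that $\beer_{d-1}(S)\geq c\delta/2$.\qed

\subsection{Proof of Theorem \ref{thm:triangles}}

The upper bound uses the familiar device of discarding the extreme edges at every vertex of a geometric graph. A related discrete result is the tight bound $\Theta(n\log n)$ of Pach, Pinchasi, Tardos, and Tóth \cite{PPTT} on the number of edges of geometric graphs with no self-intersecting path of length three.

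\begin{proof}[Proof of Theorem \ref{thm:triangles}(1)]
We scale $S$ to measure $1$ and pass to a compact subset as in Section~\ref{ssec:reduction}. It is then enough to show that $\lambda(\Simp_1(S))=O(\eps\log(2/\eps))$ if $S$ is compact, $\lambda(S)\leq1$, and all triangles hollow in $S$ have area at most $\eps$.

Let $f(x)$ be the measure of the vertical section of $S$ at $x$. For an interval $I$, let $\mu(I):=\int_If$, and let $\Lambda(I)$ be the measure of the set of pairs $(s,y)$ such that $(x,sx+y)\in S$ for all $x\in I$.

Fix $x<x'$ in $I$, and put $\eta:=4\eps/(x'-x)$. Let $E$ be the compact set of pairs $(y,y')$ such that $(x,y)$ sees $(x',y')$. If $E$ contained $(y,y')$, $(y+\eta_1,y')$, and $(y,y'+\eta_2)$ with $\eta_1,\eta_2>\eta$, the three segments would bound a triangle of area
\[
\frac{x'-x}{2}\cdot\frac{\eta_1\eta_2}{\eta_1+\eta_2}>\eps.
\]
So every point of $E$ is within $\eta$ of the last point of $E$ in its row or in its column. This gives
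\[
(x'-x)\Lambda(I)\leq\lambda(E)\leq\min\bigl\{\eta(f(x)+f(x')),\ f(x)f(x')\bigr\}.
\]
Multiply the first of the two bounds by $x'-x$, and integrate both over $x<x'$ in $I$. We obtain $|I|^3\Lambda(I)\leq48\eps\mu(I)$ and $|I|^3\Lambda(I)\leq3\mu(I)^2$.

In every half-open dyadic interval, choose one half on which $\mu$ is not larger than on the other, and call it \emph{light}. Every interval $[x,x']$ with $x<x'$ contains a light interval $I$ with $x'-x\leq8|I|$. The measure on pairs of points is $|x'-x|\,dx\,dx'\,ds\,dy$, so
\[
\lambda(\Simp_1(S))\leq2\sum_{I\text{ light}}(8|I|)^3\Lambda(I)
=O\Bigl(\int f(x)\sum_{\text{light }I\ni x}\min\{\eps,\mu(I)\}\,dx\Bigr).
\]
The light intervals containing $x$ form a chain. The value of $\mu$ at least doubles from each of them to the next larger one, and it never exceeds $1$. Hence the inner sum is $O(\eps\log(2/\eps))$, and the bound follows from $\int f\leq1$.
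\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangles}(2)]
Let $n$ be the least integer such that $\delta:=2^{-n}\leq\eps/32$. Put $\eta:=\delta/16$, and for $k=1,\dotsc,n$, put $\ell_k:=2^{-k}$ and $\tau_k:=4^k\delta$. Let $Z_0^k$ be the union of the segments
\[
[x_0-\eta,x_0+\eta]\times\{y_0\},\qquad x_0\in\ell_k\Z\cap[0,1],\quad y_0\in\eta\tau_k\Z\cap[0,1].
\]
Obtain $Z^k$ from $Z_0^k$ by Lemma~\ref{lem:blinds} with $v:=(1,0)$, $w:=(1,\tau_k)$, and a small $\zeta\leq\eta$. The set $S:=(0,1)^2\setminus\bigcup_kZ^k$ is open and has measure $1$.

The \emph{width} and the \emph{height} of a convex set are the lengths of its projections to the two axes. Consider a segment in $(0,1)^2$ of width greater than $2\ell_k$ whose slope $s$ satisfies $|s|\geq\tau_k$. Its projection to the $x$-axis contains a point $x_0\in\ell_k\Z$ at distance at least $\ell_k/2$ from both ends. Over $[x_0-\eta,x_0+\eta]$, the segment rises or falls by at least $2\eta\tau_k$. So it meets $Z_0^k$ at distance more than $\zeta$ from its endpoints. Since $s(s-\tau_k)\geq0$, Lemma~\ref{lem:blinds}(1) shows that it meets $Z^k$.

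It follows that for every segment in $S$, the product of width and height is at most $16\delta$. This is clear if the width is at most $2\delta$. Otherwise, the width lies in $(2\ell_k,4\ell_k]$ for some $k$, and the product is at most $16\ell_k^2\tau_k=16\delta$.

In a triangle of width $W$ and height $H$, two sides have width at least $W/2$ and two sides have height at least $H/2$. Some side has both properties. If the triangle is hollow in $S$, we get $WH\leq64\delta$, so its area is at most $32\delta$. Thus $\hol_\triangle(S)\leq\eps$.

To estimate $\beer(S)$, let $X_k$ be the set of pairs $(A,B)$ such that
\begin{itemize}
\item $x(A)$ and $x(B)$ lie in the interiors of the second and the third quarter, respectively, of one interval $[i\ell_k,(i+1)\ell_k]$ with $i\in\{0,\dotsc,2^k-1\}$,
\item $0<y(A)<\frac12$, and the slope of $B-A$ is in $[0,\tau_k]$.
\end{itemize}
Both points lie in $(0,1)^2$, as $\tau_k\ell_k\leq1$. The sets $X_1,\dotsc,X_n$ are pairwise disjoint, and
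\[
\lambda(X_k)=2^k\cdot\tfrac12\cdot\tau_k(\ell_k/4)^3=\delta/128.
\]
For $j\leq k$, the segments given by $X_k$ avoid $Z^j$, which lies within distance $2\eta<\ell_k/4$ of the vertical lines over $\ell_k\Z$. For $j>k$, their slopes lie in $[0,\tau_j/2]$, so Lemma~\ref{lem:blinds}(2) applies to their normals. By first fixing $B-A$, we see that the pairs in $X_k$ whose segment meets $Z^j$ have measure at most $\sqrt2\zeta$. For small $\zeta$, we conclude that
\[
\beer(S)\geq\frac{n\delta}{128}-\sqrt2n^2\zeta\geq\frac{n\delta}{256}\geq2^{-14}\eps\log_2(2/\eps).\qedhere
\]
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

For $d\geq3$, the index $d-1$ in the first bound of Corollary~\ref{cor:contractible} cannot be lowered. As noted in \cite{BJVW} for $d=3$, the cone over $[0,1]^{d-1}\setminus\mathbb{Q}^{d-1}$ is star-shaped and has $\beer_{d-2}(S)=1$ and $\conv(S)=0$.

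The bound $\beer_{d-1}(S)=O(\conv(S))$ for contractible sets is tight up to a logarithmic factor when $d\geq3$. For small $\eps$, the proof of \cite[Theorem 1.6]{BJVW} provides a finite set $Y$ such that $T:=(0,1)^{d-1}\setminus Y$ has $\conv(T)\leq\eps$ and $\beer_{d-1}(T)=\Omega(\eps/\log(1/\eps))$. The slit box
\[
S:=\bigl((0,1)^{d-1}\times(-\eps,1)\bigr)\setminus\bigl(Y\times[0,1)\bigr)
\]
is contractible and satisfies $\conv(S)\leq2\eps$ and $\beer_{d-1}(S)\geq2^{-d}\beer_{d-1}(T)$. We do not know whether contractible examples without the logarithmic loss exist.

Our argument does not lower the constant $180$ in Theorem~\ref{thm:old}, and the best constant there remains unknown. Finally, Theorems \ref{thm:main}, \ref{thm:sharp}, and \ref{thm:triangles} determine the optimal dependence in \cite[Conjecture 4.6]{BJVW} for $k=d-1$ and all $d\geq2$. It would be interesting to determine it for $1\leq k\leq d-2$.

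\end{document}
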